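\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,array,booktabs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Om}{\mathsf{\Omega}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cJ}{\mathsf{J}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cU}{\mathsf{U}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\SM}{\mathsf{SM}}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\MW}{\mathsf{MW}}
\newcommand{\Smin}{\mathsf{S}^{-}}
\newcommand{\Smaj}{\mathsf{S}^{+}}

\begin{document}
\title[Majority-closed minions: a short proof]{A short proof of the classification of majority-closed minions of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

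\begin{abstract}
A short proof is given of Lehtonen's description of the 93 minions of Boolean functions that are closed under the majority operation.
Each such minion is shown to be determined by its unary members and by which of thirteen classes include it, and the list is then derived by hand.
\end{abstract}

\maketitle

\section{Introduction}

A set of Boolean functions is a \emph{minion} if it is closed under permuting arguments, identifying arguments, and adding fictitious ones.
Pippenger~\cite{Pippenger} showed that minions are the classes definable by pairs of relations and that there are continuum many of them.
One may require in addition that applying an operation of a fixed clone to members of the minion always gives a member.
The resulting classes are clonoids in the sense of Aichinger and Mayr~\cite{AM}, and they are among the stable classes of Couceiro and Foldes~\cite{CF}.
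Sparks~\cite{Sparks} proved that their number is finite exactly when the clone contains a near-unanimity operation.

For the clone $\SM$ generated by the majority operation, Lehtonen~\cite[Theorem~4.1]{Lehtonen} found that the number is 93 and listed the classes.
His proof of completeness climbs through the lattice of these classes.
In 25 propositions, using term rewriting and an interpolation criterion called bisectability, he shows that each class is generated by any subset that lies in none of its lower covers.
The sequel~\cite{LehtonenNU} adapts bisectability to near-unanimity operations of higher arity.

We prove the same theorem by asking what a class forbids, rather than what generates it.
A majority-closed minion is defined by conditions that each forbid one pair of values at related pairs of points.
Up to symmetry, these conditions fit in a table with eight rows and two columns.
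Once the unary members of the minion are fixed, few conditions remain available, and their combinations are easy to write down.
No generating sets are needed, and neither the list nor its lattice has to be known in advance.

The reduction to pairs of points (Lemma~\ref{lem:interpolation}) is a known argument, which we give in full.
It is the interpolation argument of Baker and Pixley~\cite{BP}, combined with minors as in Sparks's proof of finiteness~\cite[Theorem~2.1]{Sparks}; see \cite[Proposition~12.12]{JLP} for a recent analogue.
Lehtonen's bisectability is also a condition on pairs of points.
Forbidding one pair of values at a time is the familiar description of majority-closed Boolean relations by clauses with two literals~\cite{Schaefer}.
We take the notation and the use of negations from~\cite{Lehtonen}, where our thirteen basic classes occur among the meet-irreducible elements read off from the Hasse diagram.
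What we add is the direct derivation of these classes and the enumeration by unary parts, which together replace the 25 propositions.

Sections~\ref{sec:prelim} and~\ref{sec:classes} fix the terminology and record a few inclusions between classes.
The theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:remarks} comments on generating sets.

\section{Preliminaries}
\label{sec:prelim}

Let $\Om$ be the set of all \emph{Boolean functions} $f \colon \{0,1\}^n \to \{0,1\}$, $n \geq 1$.
Its subsets are called \emph{classes}, and the intersection of the empty family of classes is $\Om$.
We put $[n] := \{1, \dots, n\}$ and often write tuples as words.
The order $\leq$, the operations $\wedge$ and $\vee$, and the complement $\ol{a} := 1 - a$ apply to tuples componentwise; $\vect{0}$ and $\vect{1}$ are the constant tuples.

For $\sigma \colon [m] \to [n]$ and $\vect{a} \in \{0,1\}^n$, let $\vect{a}\sigma := (a_{\sigma(1)}, \dots, a_{\sigma(m)})$.
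The \emph{minors} of an $m$-ary function $g$ are the functions $g_\sigma(\vect{a}) := g(\vect{a}\sigma)$, and a \emph{minion} is a class closed under minors.

Let $\cJ$ be the clone of projections and $\SM$ the clone of self-dual monotone functions.
A class $K$ is \emph{$(\cJ,\SM)$-stable}, or just \emph{stable}, if it is a minion and $h(f_1, \dots, f_m) \in K$ for all $m$-ary $h \in \SM$ and all $f_1, \dots, f_m \in K$ of equal arity.
The only outside result we use is the classical fact~\cite{Post} that $\SM$ is generated by the majority operation
\[
\mu(x,y,z) := (x \wedge y) \vee (x \wedge z) \vee (y \wedge z).
\]
It is therefore enough to take $h = \mu$ in the definition.
Any intersection of stable classes is stable.

The unary functions are $0$, $1$, $\id$, and $\neg$.
Every function $f$ has a unique unary minor, determined by $f(\vect{0})$ and $f(\vect{1})$.
For $T \subseteq \{0, 1, \id, \neg\}$, let $\Om[T]$ be the class of functions whose unary minor lies in $T$.
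The \emph{unary part} of a class is the set of its unary members.
Thus $\Om[T]$ has unary part $T$ and includes every minion with unary part $T$.

\section{Properties and classes of Boolean functions}
\label{sec:classes}

We write $\cM$ for the class of monotone functions, $\cC$ for the class of constant functions, and $\cC_a$ for the class of constant functions with value $a$.
Further, let
\begin{align*}
\Smin &:= \{ f \mid f(\vect{a}) \wedge f(\ol{\vect{a}}) = 0 \text{ for all } \vect{a} \}, \\
\Smaj &:= \{ f \mid f(\vect{a}) \vee f(\ol{\vect{a}}) = 1 \text{ for all } \vect{a} \}, \\
\cR &:= \{ f \mid f(\vect{a}) = f(\ol{\vect{a}}) \text{ for all } \vect{a} \}, \\
\cU &:= \{ f \mid f(\vect{a}) \wedge f(\vect{b}) = 0 \text{ whenever } \vect{a} \wedge \vect{b} = \vect{0} \}, \\
\cW &:= \{ f \mid f(\vect{a}) \vee f(\vect{b}) = 1 \text{ whenever } \vect{a} \vee \vect{b} = \vect{1} \}.
\end{align*}
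(The last two are called $\cU^2$ and $\cW^2$ in~\cite{Lehtonen}.)
The self-dual functions form the class $\cS := \Smin \cap \Smaj$, so $\SM = \cS \cap \cM$.
Likewise, we put $\MU := \cM \cap \cU$ and $\MW := \cM \cap \cW$.

For a class $K$, let $K_{ab}$ consist of the $f \in K$ with $f(\vect{0}) = a$ and $f(\vect{1}) = b$; an asterisk in place of $a$ or $b$ leaves that value free.
The classes $K_{=}$, $K_{\neq}$, $K_{\leq}$, $K_{\geq}$ consist of the $f \in K$ for which $f(\vect{0})$ stands in the indicated relation to $f(\vect{1})$, and $K_{\neq,aa} := K_{\neq} \cup K_{aa}$.

The \emph{negation}, \emph{inner negation}, and \emph{dual} of $f$ are given by
\[
\ol{f}(\vect{a}) := \ol{f(\vect{a})}, \qquad
f^{\mathrm{n}}(\vect{a}) := f(\ol{\vect{a}}), \qquad
f^{\mathrm{d}} := \ol{f^{\mathrm{n}}}.
\]
We call these three maps and the identity map the \emph{symmetries}, and we apply them to classes elementwise.
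Subscripts are applied last: $\ol{K}_{ab}$ means $(\ol{K})_{ab}$.
Negation sends $K_{ab}$ to $\ol{K}_{\ol{a}\,\ol{b}}$, and inner negation sends it to $(K^{\mathrm{n}})_{ba}$.
Moreover, $\ol{\Smin} = \Smaj$, $(\Smin)^{\mathrm{n}} = \Smin$, $\cU^{\mathrm{d}} = \cW$, $\cM^{\mathrm{d}} = \cM$, and all symmetries fix $\cR$ and $\cC$.
The symmetries commute with taking minors and with $(f,g,h) \mapsto \mu(f,g,h)$, so they permute the stable classes.

The \emph{basic classes} are the images of $\cR$, $\cU$, $\Smin$, $\cM$, and $\Om_{0*} \cup \cC$ under the symmetries.
There are thirteen of them; Table~\ref{tab:basic} lists them by unary part.

\begin{table}[ht]
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
Unary part & Class & Unary part & Classes \\
\midrule
$0, 1$ & $\cR$ & $0, \id, \neg$ & $\Smin$ \\
$0, \id$ & $\cU$ & $1, \id, \neg$ & $\Smaj$ \\
$1, \id$ & $\cW$ & $0, 1, \id$ & $\cM$, \ $\Om_{0*} \cup \cC$, \ $\Om_{*1} \cup \cC$ \\
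$0, \neg$ & $\ol{\cW}$ & $0, 1, \neg$ & $\ol{\cM}$, \ $\Om_{1*} \cup \cC$, \ $\Om_{*0} \cup \cC$ \\
$1, \neg$ & $\ol{\cU}$ & & \\
\bottomrule
\end{tabular}
\medskip
\caption{The basic classes.}
\label{tab:basic}
\end{table}

\begin{lemma}
\label{lem:incl}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{i:US} $\cU \subseteq \Smin$, $\ol{\cW} \subseteq \Smin$, and $\cW \subseteq \Smaj$.
\item\label{i:MS} $\cM \cap \Smin = \MU$ and $\cM \cap \Smaj = \MW$.
\item\label{i:UM} $\cU \cap \Smaj \subseteq \cM$ and $\cW \cap \Smin \subseteq \cM$.
\item\label{i:RS} $\cR \cap \Smin = \cC_0$.
\item\label{i:M} $\cM \subseteq \Om_{01} \cup \cC$ and $\ol{\cM} \subseteq \Om_{10} \cup \cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, only the first claim of each part needs proof.

\ref{i:US} This holds because $\vect{a} \wedge \ol{\vect{a}} = \vect{0}$.

\ref{i:MS} Let $f \in \cM \cap \Smin$ and $\vect{a} \wedge \vect{b} = \vect{0}$.
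Then $\vect{b} \leq \ol{\vect{a}}$, so $f(\vect{a}) \wedge f(\vect{b}) \leq f(\vect{a}) \wedge f(\ol{\vect{a}}) = 0$.
The reverse inclusion follows from \ref{i:US}.

\ref{i:UM} Let $f \in \cU \cap \Smaj$, $\vect{a} \leq \vect{b}$, and $f(\vect{a}) = 1$.
From $\vect{a} \wedge \ol{\vect{b}} = \vect{0}$ we get $f(\ol{\vect{b}}) = 0$, and hence $f(\vect{b}) = 1$.

\ref{i:RS} For $f \in \cR$ we have $f(\vect{a}) \wedge f(\ol{\vect{a}}) = f(\vect{a})$.

\ref{i:M} For $f \in \cM$ we have $f(\vect{0}) \leq f(\vect{a}) \leq f(\vect{1})$.
\end{proof}

\section{$(\cJ,\SM)$-stable classes}
\label{sec:main}

\begin{theorem}[{Lehtonen~\cite[Theorem~4.1]{Lehtonen}}]
\label{thm:main}
A class of Boolean functions is $(\cJ,\SM)$-stable if and only if it appears in Table~\ref{tab:main}.
The 93 classes in the table are pairwise distinct.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
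\begin{tabular}{@{}c@{\ }llr@{}}
\toprule
& Unary part & Classes & No. \\
\midrule
$\bullet$ & none & $\emptyset$ & 1 \\
\addlinespace
$\bullet$ & $0$ & $\cC_0$, $\cR_{00}$, $\cU \cap \ol{\cW}$, $\cU_{00}$, $\ol{\cW}_{00}$, $\Smin_{00}$, $\Om_{00}$ & 7 \\
& $1$ & $\cC_1$, $\cR_{11}$, $\cW \cap \ol{\cU}$, $\ol{\cU}_{11}$, $\cW_{11}$, $\Smaj_{11}$, $\Om_{11}$ & 7 \\
\addlinespace
$\bullet$ & $\id$ & $\SM$, $\MU_{01}$, $\MW_{01}$, $\cM_{01}$, $\cU_{01}$, $\cW_{01}$, $\cS_{01}$, $\Smin_{01}$, $\Smaj_{01}$, $\Om_{01}$ & 10 \\
& $\neg$ & $\ol{\SM}$, $\ol{\MU}_{10}$, $\ol{\MW}_{10}$, $\ol{\cM}_{10}$, $\ol{\cU}_{10}$, $\ol{\cW}_{10}$, $\cS_{10}$, $\Smaj_{10}$, $\Smin_{10}$, $\Om_{10}$ & 10 \\
\addlinespace
$\bullet$ & $0, 1$ & $\cC$, $\cR_{00} \cup \cC$, $\cR_{11} \cup \cC$, $\cR$, $\Om_{00} \cup \cC$, $\Om_{11} \cup \cC$, $\Om_{=}$ & 7 \\
\addlinespace
$\bullet$ & $\id, \neg$ & $\cS$, $\Smin_{\neq}$, $\Smaj_{\neq}$, $\Om_{\neq}$ & 4 \\
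\addlinespace
$\bullet$ & $0, \id$ & $\MU$, $\cM_{0*}$, $\cU_{01} \cup \cC_0$, $\Smin_{01} \cup \cC_0$, $\Om_{01} \cup \cC_0$, $\cU$, $\Smin_{0*}$, $\Om_{0*}$ & 8 \\
& $1, \neg$ & $\ol{\MU}$, $\ol{\cM}_{1*}$, $\ol{\cU}_{10} \cup \cC_1$, $\Smaj_{10} \cup \cC_1$, $\Om_{10} \cup \cC_1$, $\ol{\cU}$, $\Smaj_{1*}$, $\Om_{1*}$ & 8 \\
& $0, \neg$ & $\ol{\MW}$, $\ol{\cM}_{*0}$, $\ol{\cW}_{10} \cup \cC_0$, $\Smin_{10} \cup \cC_0$, $\Om_{10} \cup \cC_0$, $\ol{\cW}$, $\Smin_{*0}$, $\Om_{*0}$ & 8 \\
& $1, \id$ & $\MW$, $\cM_{*1}$, $\cW_{01} \cup \cC_1$, $\Smaj_{01} \cup \cC_1$, $\Om_{01} \cup \cC_1$, $\cW$, $\Smaj_{*1}$, $\Om_{*1}$ & 8 \\
\addlinespace
$\bullet$ & $0, 1, \id$ & $\cM$, $\Om_{01} \cup \cC$, $\Om_{0*} \cup \cC$, $\Om_{*1} \cup \cC$, $\Om_{\leq}$ & 5 \\
& $0, 1, \neg$ & $\ol{\cM}$, $\Om_{10} \cup \cC$, $\Om_{1*} \cup \cC$, $\Om_{*0} \cup \cC$, $\Om_{\geq}$ & 5 \\
\addlinespace
$\bullet$ & $0, \id, \neg$ & $\Smin$, $\Om_{\neq,00}$ & 2 \\
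& $1, \id, \neg$ & $\Smaj$, $\Om_{\neq,11}$ & 2 \\
\addlinespace
$\bullet$ & $0, 1, \id, \neg$ & $\Om$ & 1 \\
\bottomrule
\end{tabular}
\medskip
\caption{The stable classes. The row with unary part $T$ ends with $\Om[T]$. Each unmarked row is the image, under a symmetry, of the nearest marked row above it.}
\label{tab:main}
\end{table}

We first express the stable classes as intersections, then compute the intersections, and finally check that they are distinct.

For a nonempty relation $\rho \subseteq \{0,1\}^2$ and tuples $\vect{a}$, $\vect{b}$ of equal length, write $\vect{a} \mathrel{\rho} \vect{b}$ if $a_i b_i \in \rho$ for all $i$.
For $c, d \in \{0,1\}$, let
\[
P(\rho, cd) := \{ f \in \Om \mid \text{there are no $\vect{a} \mathrel{\rho} \vect{b}$ with $f(\vect{a}) = c$ and $f(\vect{b}) = d$} \}.
\]

\begin{lemma}
\label{lem:interpolation}
Every class $P(\rho, cd)$ is stable, and every stable class is the intersection of the classes $P(\rho, cd)$ that include it.
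\end{lemma}

\begin{proof}
Since $\vect{a} \mathrel{\rho} \vect{b}$ implies $\vect{a}\sigma \mathrel{\rho} \vect{b}\sigma$, the class $P(\rho, cd)$ is a minion.
If $\mu(f_1, f_2, f_3)$ takes the value $c$ at $\vect{a}$ and $d$ at $\vect{b}$, then two of the $f_i$ take the value $c$ at $\vect{a}$ and two take the value $d$ at $\vect{b}$, so one of them does both.
Hence $P(\rho, cd)$ is stable.

Now let $K$ be stable, and let $f$ be an $n$-ary function that lies in every $P(\rho, cd)$ including $K$.
We show by induction on $\lvert X \rvert$ that, for every nonempty $X \subseteq \{0,1\}^n$, some $n$-ary member of $K$ agrees with $f$ on $X$.
For $X = \{0,1\}^n$ this gives $f \in K$.

Suppose that $X = \{\vect{a}, \vect{b}\}$, where possibly $\vect{a} = \vect{b}$.
Put $\rho := \{ a_i b_i \mid i \in [n] \}$, $c := f(\vect{a})$, and $d := f(\vect{b})$.
Then $f \notin P(\rho, cd)$, so $K \nsubseteq P(\rho, cd)$.
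Thus there are $g \in K$, say $m$-ary, and $\vect{u} \mathrel{\rho} \vect{v}$ with $g(\vect{u}) = c$ and $g(\vect{v}) = d$.
For each $j \in [m]$, choose $\sigma(j) \in [n]$ with $u_j v_j = a_{\sigma(j)} b_{\sigma(j)}$.
Then $\vect{a}\sigma = \vect{u}$ and $\vect{b}\sigma = \vect{v}$, so $g_\sigma \in K$ agrees with $f$ on $X$.

If $X$ has three distinct elements $\vect{x}_1, \vect{x}_2, \vect{x}_3$, choose by induction $g_i \in K$ agreeing with $f$ on $X \setminus \{\vect{x}_i\}$.
At each point of $X$ at least two of the $g_i$ agree with $f$, and therefore so does $\mu(g_1, g_2, g_3) \in K$.
\end{proof}

\begin{proposition}
\label{prop:form}
The stable classes with unary part $T$ are exactly the classes
\begin{equation}
\label{eq:form}
\Om[T] \cap B_1 \cap \dots \cap B_k,
\end{equation}
where $k \geq 0$ and $B_1, \dots, B_k$ are basic classes that include $T$.
\end{proposition}

\begin{proof}
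We determine the classes $P(\rho, cd)$ up to symmetry.
Reversing the pairs in $\rho$ and exchanging $c$ with $d$ does not change the class.
Complementing both entries of every pair in $\rho$ gives its inner negation, and complementing $c$ and $d$ gives its negation.
The first two operations reduce the fifteen nonempty relations to the eight below, and the third lets us assume that $c = 1$.
\[
\begin{array}{llll}
\toprule
\rho & \vect{a} \mathrel{\rho} \vect{b} & P(\rho, 11) & P(\rho, 10) \\
\midrule
\{00\} & \vect{a} = \vect{b} = \vect{0} & \Om_{0*} & \Om \\
\{01\} & \vect{a} = \vect{0},\ \vect{b} = \vect{1} & \Om_{\neq,00} & \Om_{\leq} \\
\{00, 01\} & \vect{a} = \vect{0} & \Om_{0*} & \Om_{0*} \cup \cC \\
\{00, 11\} & \vect{a} = \vect{b} & \cC_0 & \Om \\
\{01, 10\} & \vect{a} = \ol{\vect{b}} & \Smin & \cR \\
\{00, 01, 11\} & \vect{a} \leq \vect{b} & \cC_0 & \cM \\
\{00, 01, 10\} & \vect{a} \wedge \vect{b} = \vect{0} & \cU & \cC \\
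\{00, 01, 10, 11\} & \text{always} & \cC_0 & \cC \\
\bottomrule
\end{array}
\]
For the entries $\Om_{0*}$ and $\cC_0$, take $\vect{b} = \vect{a}$.
For the two entries $\cC$, note that every tuple is related to $\vect{0}$ in both directions.
The entry $\Om_{0*} \cup \cC$ says that $f(\vect{0}) = 1$ forces $f$ to be constant.
The other entries restate definitions.

Up to symmetry, the table contains every basic class and every $\Om[T']$ with $\lvert T' \rvert = 3$ (see its second row), so these classes are stable by Lemma~\ref{lem:interpolation}.
Every $\Om[T]$ is an intersection of classes of the latter kind.
Hence \eqref{eq:form} is stable, and its unary part is clearly $T$.

Conversely, let $K$ be stable with unary part $T$.
Since $\cC = \cM \cap \ol{\cM}$ and $\cC_0 = \cR \cap \Smin$, the table and Lemma~\ref{lem:interpolation} show that $K$ is an intersection of basic classes and classes of the form $\Om[T']$.
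All of them include $T$.
In particular, $K \subseteq \Om[T] \subseteq \Om[T']$ for each $T'$ that occurs, so the classes $\Om[T']$ may be replaced by the single class $\Om[T]$.
\end{proof}

\begin{proposition}
\label{prop:rows}
Each marked row of Table~\ref{tab:main} consists of the stable classes with the indicated unary part.
\end{proposition}

\begin{proof}
For each $T$ we read off from Table~\ref{tab:basic} the basic classes $B$ that include $T$, and we form all intersections~\eqref{eq:form}.
We call $B \cap \Om[T]$ the \emph{trace} of $B$.
Roman numerals refer to Lemma~\ref{lem:incl}.

\smallskip
\emph{$T = \emptyset$ or $T = \{0, 1, \id, \neg\}$.}
In the first case $\Om[T] = \emptyset$, and in the second no basic class includes $T$.
We get only $\emptyset$ and $\Om$, respectively.

\smallskip
\emph{$T = \{0, \id, \neg\}$.}
Only $\Smin$ is available, and we get $\Smin$ and $\Om_{\neq,00}$.

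\smallskip
\emph{$T = \{\id, \neg\}$.}
Only $\Smin$ and $\Smaj$ are available, and we get $\cS$, $\Smin_{\neq}$, $\Smaj_{\neq}$, and $\Om_{\neq}$.

\smallskip
\emph{$T = \{0, 1, \id\}$.}
The traces are $\cM$, $\Om_{0*} \cup \cC$, and $\Om_{*1} \cup \cC$.
The last two meet in $\Om_{01} \cup \cC$, which includes $\cM$ by \ref{i:M}.
We get these four classes and $\Om_{\leq}$.

\smallskip
\emph{$T = \{0, \id\}$.}
The traces form the two chains
\[
\cU \subseteq \Smin_{0*} \subseteq \Om_{0*}
\qquad \text{and} \qquad
\cM_{0*} \subseteq \Om_{01} \cup \cC_0 \subseteq \Om_{0*}.
\]
Intersecting the members of the first chain with $\cM_{0*}$ gives $\MU$ and $\cM_{0*}$, by \ref{i:MS}.
Intersecting them with $\Om_{01} \cup \cC_0$ gives $\cU_{01} \cup \cC_0$, $\Smin_{01} \cup \cC_0$, and $\Om_{01} \cup \cC_0$.
The first chain itself completes the row.

\smallskip
\emph{$T = \{0, 1\}$.}
Six basic classes are available besides $\cR$.
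Their traces are $\Om_{00} \cup \cC$, $\Om_{11} \cup \cC$, and, by \ref{i:M}, $\cC$.
Together with $\Om_{=}$, these form a family closed under intersection.
Intersecting with $\cR$ adds $\cR_{00} \cup \cC$, $\cR_{11} \cup \cC$, and $\cR$.

\smallskip
\emph{$T = \{0\}$.}
The same six classes now have trace $\cC_0$ or $\Om_{00}$.
The other traces are $\cR_{00}$, $\Smin_{00}$, $\cU_{00}$, and $\ol{\cW}_{00}$.
By \ref{i:US}, $\Smin_{00}$ includes the last two, and by \ref{i:RS}, $\cR_{00}$ meets each of the last three in $\cC_0$.
The only further intersection is $\cU_{00} \cap \ol{\cW}_{00}$, which equals $\cU \cap \ol{\cW}$ because $\cU \subseteq \Om_{0*}$ and $\ol{\cW} \subseteq \Om_{*0}$.

\smallskip
\emph{$T = \{\id\}$.}
We may omit $\Om_{0*} \cup \cC$ and $\Om_{*1} \cup \cC$, which include $\Om[T] = \Om_{01}$.
So let $K$ be the intersection of $\Om_{01}$ with some of $\cM$, $\cU$, $\cW$, $\Smin$, $\Smaj$.
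If $K \subseteq \cM$, then by \ref{i:MS} it is the intersection of $\cM_{01}$ with some of $\Smin$, $\Smaj$, which gives $\SM$, $\MU_{01}$, $\MW_{01}$, and $\cM_{01}$.
Suppose that $K \nsubseteq \cM$.
If $\cU$ is used, then \ref{i:US} and \ref{i:UM} show that $\Smin$ is redundant and that neither $\Smaj$ nor $\cW$ is used; hence $K = \cU_{01}$.
Dually, if $\cW$ is used, then $K = \cW_{01}$.
Using only $\Smin$ and $\Smaj$ gives $\cS_{01}$, $\Smin_{01}$, $\Smaj_{01}$, and $\Om_{01}$.
\end{proof}

\begin{lemma}
\label{lem:distinct}
No class occurs twice in a marked row of Table~\ref{tab:main}.
\end{lemma}

\begin{proof}
Let $+$ and $\oplus$ be the sums modulo $2$ of two and three arguments, let $x \nrightarrow y := x \wedge \ol{y}$, and let $\leftrightarrow$ and $\rightarrow$ be the negations of $+$ and $\nrightarrow$.
Define ternary functions $p$ and $q$ by $p^{-1}(1) = \{100, 111\}$ and $q^{-1}(1) = \{101, 110\}$.
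The definitions give
\begin{align*}
{+} &\in \cR_{00} \setminus (\Smin \cup \cC), &
{\wedge} &\in \MU_{01} \setminus \Smaj, \\
{\nrightarrow} &\in (\cU \cap \ol{\cW}) \setminus \cR, &
p &\in \cU_{01} \setminus (\cM \cup \cW), \\
q &\in \cU_{00} \setminus (\cR \cup \ol{\cW}), &
{\oplus} &\in \cS_{01} \setminus (\cM \cup \cU \cup \cW).
\end{align*}
Below we list, for the second, third, \dots\ class of each marked row, a subset of that class which is included in no earlier class of the row.
Each entry is immediate from the six statements above and their images under the symmetries.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\qquad}l}
0 & \{+\},\ \{\nrightarrow\},\ \{q\},\ \{q^{\mathrm{n}}\},\ \{q, q^{\mathrm{n}}\},\ \{{+}, q\} \\
\id & \{\wedge\},\ \{\vee\},\ \{{\wedge}, {\vee}\},\ \{p\},\ \{p^{\mathrm{d}}\},\ \{\oplus\},\ \{{\oplus}, {\wedge}\},\ \{{\oplus}, {\vee}\},\ \{{\oplus}, {\wedge}, {\vee}\} \\
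0, 1 & \{+\},\ \{\leftrightarrow\},\ \{{+}, {\leftrightarrow}\},\ \{\nrightarrow\},\ \{\rightarrow\},\ \{{\nrightarrow}, {\rightarrow}\} \\
\id, \neg & \{\wedge\},\ \{\vee\},\ \{{\wedge}, {\vee}\} \\
0, \id & \{\vee\},\ \{p\},\ \{\oplus\},\ \{{\oplus}, {\vee}\},\ \{\nrightarrow\},\ \{{\nrightarrow}, {\oplus}\},\ \{+\} \\
0, 1, \id & \{\oplus\},\ \{+\},\ \{\leftrightarrow\},\ \{{+}, {\leftrightarrow}\} \\
0, \id, \neg & \{+\}
\end{array}
\]
The other two marked rows have only one entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On unary functions, duality is the transposition of $0$ and $1$, and inner negation is the transposition of $\id$ and $\neg$.
Up to symmetry, a set of unary functions is therefore determined by its numbers of constant and of nonconstant members.
The nine possibilities are the marked rows of Table~\ref{tab:main}, and the other rows are their images.
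By Proposition~\ref{prop:rows} and Lemma~\ref{lem:distinct}, every row thus lists the stable classes with the given unary part, each exactly once.
Their total number is
\[
1 + 2 \cdot 7 + 2 \cdot 10 + 7 + 4 + 4 \cdot 8 + 2 \cdot 5 + 2 \cdot 2 + 1 = 93.
\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Generating sets played no part in the proof, but they can be recovered from it.
Let $F \subseteq \Om$, and let $T$ be the set of unary minors of the members of $F$.
By Proposition~\ref{prop:form}, the least stable class including $F$ is the intersection of $\Om[T]$ with all basic classes that include $F$.

Lehtonen goes on to apply the classification, determining for each of the 93 classes the clones under which it is stable on the left and on the right~\cite[Section~5]{Lehtonen}.
That application uses the theorem only through its statement, and we do not repeat it here.

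\end{document}
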